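\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rmr}{\mathrm{r}}
\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkc}{\mathfrak{c}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[The colength of the canonical trace]{A short proof of the Herzog--Kumashiro bounds on the colength of the canonical trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Herzog and Kumashiro on the colength of the trace of the canonical module in dimension one. An explicit injection replaces Gulliksen's theorem on faithful modules, and one computation yields all the required examples.
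\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Let $H\subseteq\NN=\{0,1,2,\dots\}$ be a {\it numerical semigroup}, that is, an additive submonoid with finite complement, and let $R$ be its semigroup ring $K[H]$ over a field $K$, or the completion $K[[H]]$. Write $F=\max(\ZZ\setminus H)$ for the Frobenius number, and put
\[
g(H)=|\NN\setminus H|, \qquad n(H)=|\{h\in H: h<F\}|.
\]
By a theorem of Kunz \cite{Kunz}, the difference $g(H)-n(H)$ vanishes exactly when $R$ is Gorenstein. So does the colength of the {\it trace}
\[
\tr_R(\omega_R)=\sum_{f\in\Hom_R(\omega_R,R)} f(\omega_R)
\]
of the canonical module (\cite[Lemma 2.1]{HHS}). A third such invariant, defined for any one-dimensional Cohen--Macaulay local ring $R$, is the {\it birational Gorenstein colength} $bg(R)$. It is the infimum of the lengths $\ell_S(R/S)$, where $S$ runs over the Gorenstein subrings such that $R$ is a finite $S$-module with the same total ring of fractions as $S$. Herzog--Hibi--Stamate and Kobayashi asked how these numbers compare.

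\begin{question}[\cite{HHS2} and \cite{Ko}]\label{quest}
Is $\ell_R(R/\tr_R(\omega_R))$ bounded above
\begin{enumerate}[{\rm (a)}]
\item by $g(H)-n(H)$?
\item by $bg(R)$?
\end{enumerate}
\end{question}

Herzog and Kumashiro answered both parts in \cite[Theorem 1.2]{HK}. Later, Sugawara \cite{Su} found counterexamples to (a) of every Cohen--Macaulay type at least $4$. Our purpose is a simpler proof of the Herzog--Kumashiro theorem, which reads as follows.

\begin{thm}\label{main}
\begin{enumerate}[{\rm (a)}]
\item {\rm (Theorem \ref{thmA} and Example \ref{exA}):}
\begin{enumerate}[{\rm (i)}]
\item Every numerical semigroup ring $R$ of type at most $3$ satisfies
\[
\ell_R(R/\tr_R(\omega_R))\le g(H)-n(H).
\]
\item This inequality fails for some numerical semigroup ring of type $5$.
\end{enumerate}
\item {\rm (Theorem \ref{thmB} and Example \ref{exB}):}
\begin{enumerate}[{\rm (i)}]
\item Every non-Gorenstein one-dimensional Cohen--Macaulay local ring $R$ with a canonical module satisfies
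\[
\ell_R(R/\tr_R(\omega_R))\le 2\,bg(R)-1.
\]
\item For each $d\ge 2$, equality holds for some $R=K[[H]]$ with $bg(R)=d$.
\end{enumerate}
In particular, the bound in Question \ref{quest}{\rm (b)} holds when $bg(R)\le 1$, and can fail for each finite value $bg(R)\ge2$.
\end{enumerate}
\end{thm}

The main simplification concerns (a)(i). The proof in \cite{HK} uses canonical duality to bound the type of an Artinian quotient of $R$. It then applies Gulliksen's theorem \cite{G} that a faithful module over an Artinian local ring of type at most $3$ is at least as long as the ring. In Section \ref{section2} we replace both steps by an explicit injection between two finite sets of integers. In the same section we compute the trace for one family of semigroups, which serves for both (a)(ii) and (b)(ii). Section \ref{section3} treats (b). There we keep from \cite{HK} the comparison of the trace with the conductor $S:R$, but a single socle element shows that the two ideals differ.

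We write $\rmr(R)$ for the Cohen--Macaulay type and $\rmQ(R)$ for the total ring of fractions. Fractional ideals are finitely generated and contain a non-zerodivisor. Colons are taken in $\rmQ(R)$, so that $J:I\cong\Hom_R(I,J)$. Intervals consist of integers, and $X+Y=\{x+y: x\in X,\ y\in Y\}$ for $X,Y\subseteq\ZZ$.

\section{The bound in Question \ref{quest}(a)}\label{section2}

In this section $R$ is $K[H]$ or $K[[H]]$. We begin with the usual translation into sets of integers (cf.\ \cite{HHS2}). Put
\[
\Omega=\{x\in\ZZ: F-x\notin H\},\qquad
\Omega^*=\{x\in\ZZ: x+\Omega\subseteq H\},\qquad
T=\Omega^*+\Omega .
\]
By definition, $0\in\Omega\subseteq\NN$ and $\Omega+H=\Omega$. Hence $H\subseteq\Omega$ and $\Omega^*\subseteq T\subseteq H$.

The monomials $t^x$ with $x\in\Omega$ generate a canonical module $C$ of $R$ (\cite[Example (2.1.9)]{GW}). Thus $\rmr(R)$ is the least size of a set $A$ with $\Omega=A+H$, and every such set contains $0$. The monomial ideal $\tr_R(\omega_R)=(R:C)C$ has exponent set $T$. Also, $\NN\setminus\Omega=\{F-h: h\in H,\ h<F\}$ has $n(H)$ elements. Therefore
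\begin{equation}\label{count}
\ell_R(R/\tr_R(\omega_R))=|H\setminus T|
\qquad\text{and}\qquad
g(H)-n(H)=|\Omega\setminus H|.
\end{equation}

\begin{thm}\label{thmA}
If $\rmr(R)\le3$, then $\ell_R(R/\tr_R(\omega_R))\le g(H)-n(H)$.
\end{thm}

\begin{proof}
Write $\Omega=\{0,a,b\}+H$, where $0,a,b$ need not be distinct. By \eqref{count}, it suffices to show that
\[
\varphi(h)=
\begin{cases}
h+a & \text{if } h+a\notin H,\\
F-(h+b) & \text{if } h+a\in H
\end{cases}
\]
defines an injection $H\setminus T\to\Omega\setminus H$.

Let $h\in H\setminus T$. In the first case $\varphi(h)\in\Omega\setminus H$ is clear. In the second case $h+b\in\Omega\setminus H$, since otherwise $h$, $h+a$, $h+b$ all lie in $H$, giving $h\in\Omega^*\subseteq T$. The set
\[
\Omega\setminus H=\{x\in\ZZ: x\notin H \text{ and } F-x\notin H\}
\]
is stable under $x\mapsto F-x$, so again $\varphi(h)\in\Omega\setminus H$.

Each branch of $\varphi$ is injective. If the two branches shared a value, we would have $h+a=F-(h'+b)$ with $h\in H$ and $h'+a\in H$. Then
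\[
F-b=h+(h'+a)\in H,
\]
which contradicts $b\in\Omega$.
\end{proof}

All our examples come from the next lemma. The semigroups in it are instances of a construction used by Sugawara \cite[Section 3]{Su}, whose results also cover the case $e=4d+1$. For $(d,e)=(3,13)$ and $(2,10)$ they are the semigroups of \cite[Examples 2.5 and 3.3]{HK}, the first of which goes back to \cite[Example 5.4]{HKS}.

\begin{lem}\label{family}
Let $d\ge2$ and $e\in\{4d+1,4d+2\}$, and put
\[
A=\{0,2d\}\cup\{1,3,\dots,2d-1\},\qquad
H=\{0\}\cup\{x\ge e: 2e-1-x\notin A\}.
\]
Then $H$ is a numerical semigroup with $g(H)=e+d+1$ and $n(H)=e-d-1$. Moreover, $\rmr(R)=d+2$ and
\[
\ell_R(R/\tr_R(\omega_R))=
\begin{cases}
3d & \text{if } e=4d+1,\\
2d-1 & \text{if } e=4d+2.
\end{cases}
\]
\end{lem}

\begin{proof}
The set $H$ contains $[2e,\infty)$, so it is closed under addition, and $F=2e-1$. As $|A|=d+2$, we have $g(H)=(e-1)+(d+2)$ and $n(H)=2e-g(H)$.

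By definition, $\Omega=A\cup([e,\infty)\setminus\{F\})$. An element of $\Omega$ outside $A\cup H$ has the form $F-a$ with $0\ne a\in A$. It lies in $2d+H$, because $2d<a+2d<e$ implies $F-(a+2d)\in H$. Hence $\Omega=A+H$. No element of $A$ lies in $\Omega+(H\setminus\{0\})\subseteq[e,\infty)$, so $\rmr(R)=|A|=d+2$.

It follows that $x\in\Omega^*$ if and only if $x+A\subseteq H$. Since $0,1\in A$, this forces $x\ge e$, and for $x\ge e$ it means that $F-x\notin A+A$. Now $A+A=[0,4d]$: the even numbers $2,\dots,4d-2$ are sums of two odd elements of $A$, and the rest arise by adding $0$ or $2d$ to an element of $A$. Thus $\Omega^*=[2e,\infty)$ if $e=4d+1$, and $\Omega^*=\{e\}\cup[2e,\infty)$ if $e=4d+2$.

In the first case $T=[2e,\infty)$, so $|H\setminus T|=n(H)=3d$. In the second case $T=(e+A)\cup[2e,\infty)$, so $|H\setminus T|=n(H)-|A|=2d-1$.
\end{proof}

\begin{ex}\label{exA}
Take $d\ge3$ and $e=4d+1$ in Lemma \ref{family}. Then $R$ has type $d+2$, and
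\[
\ell_R(R/\tr_R(\omega_R))=3d>2d+2=g(H)-n(H).
\]
The case $d=3$ proves Theorem \ref{main}(a)(ii).
\end{ex}

\section{The bound in Question \ref{quest}(b)}\label{section3}

We now allow $R$ to be any one-dimensional Cohen--Macaulay local ring with a canonical module. We need two textbook properties of Gorenstein rings.

\begin{fact}[{\cite[Theorems 3.3.7(b) and 3.3.10]{BH}}]\label{duality}
Let $S$ be a one-dimensional Gorenstein local ring.
\begin{enumerate}[{\rm (a)}]
\item If $R$ is a local ring with $S\subseteq R\subseteq\rmQ(S)$ that is finite over $S$, then $S:R\cong\omega_R$.
\item Every fractional ideal $I$ of $S$ satisfies $S:(S:I)=I$.
\end{enumerate}
\end{fact}

The length count in the next proof is that of \cite[Proposition 3.1]{HK}; see also \cite{DK}. The strict inclusion in its second paragraph is a special case of the fact that, in positive dimension, the canonical trace of a non-Gorenstein ring is not isomorphic to $\omega_R$ (see \cite[proof of Corollary 3.2]{HK} and \cite[Theorem 1.1]{GHHM}). We prove both directly.

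\begin{thm}\label{thmB}
If $(R,\fkm)$ is not Gorenstein, then $\ell_R(R/\tr_R(\omega_R))\le 2\,bg(R)-1$.
\end{thm}

\begin{proof}
There is nothing to prove if $bg(R)=\infty$. Otherwise, let $S$ be a Gorenstein subring attaining $bg(R)$. It is local of dimension one, since $R$ is finite over it. Put $\fkc=S:R$. This ideal of $R$ is isomorphic to $\omega_R$, and $\fkc\subseteq\fkm$ because $S\ne R$. By Fact \ref{duality}(b), $S:\fkc=R$, and $I\mapsto S:I$ is an order-reversing bijection from the $S$-modules between $S$ and $R$ to those between $\fkc$ and $S$. Hence $\ell_S(R/\fkc)=2\,\ell_S(R/S)$.

Take a non-zerodivisor $x\in\fkm$ and an element $y\in R$ representing a nonzero socle element of the Artinian ring $R/xR$. Then $z=y/x$ satisfies $z\fkm\subseteq R$ and $z\notin R$. The first property gives $z\fkc\subseteq R$, so both $\fkc$ and $z\fkc$ lie in $\tr_R(\omega_R)$. The second gives $z\fkc\not\subseteq S$, because $R=S:\fkc$. Therefore $\fkc\subsetneq\tr_R(\omega_R)$, and
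\[
\ell_R(R/\tr_R(\omega_R))<\ell_R(R/\fkc)\le\ell_S(R/\fkc)=2\,bg(R). \qedhere
\]
\end{proof}

As in \cite[Example 3.4]{HK}, sharpness follows by exhibiting a symmetric subsemigroup generated by an interval.

\begin{ex}\label{exB}
Take $d\ge2$ and $e=4d+2$ in Lemma \ref{family}, and let $R=K[[H]]$. Then $\ell_R(R/\tr_R(\omega_R))=2d-1$, so $bg(R)\ge d$ by Theorem \ref{thmB}. Put
\[
H'=\{0\}\cup[e,e+2d]\cup\bigl([2e,\infty)\setminus\{3e-1\}\bigr).
\]
A sum of two nonzero elements of $H'$ lies in $[2e,3e-2]$ or in $[3e,\infty)$, so $H'$ is a numerical semigroup. It is contained in $H$, whose first gap above $e$ is $2e-1-2d=e+2d+1$.

Counting gives $g(H')=n(H')=e+2d+1$. By \eqref{count} applied to $H'$, the ring $S=K[[H']]$ is its own canonical module, so it is Gorenstein. Both $S$ and $R$ have fraction field $K((t))$, and
\[
\ell_S(R/S)=g(H')-g(H)=d.
\]
Hence $bg(R)=d$, which proves Theorem \ref{main}(b)(ii).
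\end{ex}

\end{document}
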